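\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Dom}{\mathbf{\Omega}}
\newcommand{\U}{\mathbf{u}}
\newcommand{\CU}{\mathcal{C}_U}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Poi}{\mathrm{Poi}}

\algnewcommand\INPUT{\item[{\textbf{input:}}]}
\algnewcommand\OUTPUT{\item[{\textbf{output:}}]}

\title{A Short Proof of the Sharp Bounds for\\ Generalized Uniformity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\em generalized uniformity testing}, one samples from a distribution $p$ on an unknown discrete domain
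and must decide whether $p$ is uniform on some subset or $\eps$-far from every such distribution.
Diakonikolas, Kane and Stewart proved that
$O\left(1/(\eps^{4/3}\|p\|_3)+1/(\eps^2\|p\|_2)\right)$ samples suffice in expectation,
and gave a matching worst-case lower bound.

We give a short, self-contained proof of both bounds.
Our tester is one reduction, the same for every $\eps$, to uniformity testing on a known domain.
It rests on a new lemma: a distribution that is $\eps$-far from all uniform distributions is likely to stay
$\Omega(\eps)$-far from uniform when conditioned on the elements seen in $m\gg 1/\eps$ samples, however small their mass.
Both terms of the lower bound come from one identity for Poisson distributions.
\end{abstract}

\section{Introduction} \label{sec:intro}

Suppose that we can sample from a distribution $p$ on a discrete domain $\Dom$ about which we know nothing,
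and we wish to find out whether all the elements in the support of $p$ are equally likely.
To be precise, let $\CU$ consist of the uniform distributions $\U_S$ on finite nonempty sets $S\subseteq\Dom$.
A {\em generalized uniformity tester} receives $\eps>0$ and independent samples from $p$.
With probability at least $2/3$, it must answer ``YES'' if $p\in\CU$, and ``NO'' if the total variation distance
$\dtv(p,\CU)$ is at least $\eps$.

If the candidate support is a known set of size $n$, this is the classical uniformity testing problem~\cite{GR00},
whose sample complexity is $\Theta(n^{1/2}/\eps^2)$~\cite{Pan08,CDVV14,VV14,DKN15,DGPP16}.
Batu and Canonne~\cite{BC17} introduced the version with unknown support and showed that it is harder.
Their tester compares estimates of $\|p\|_3^3$ and $\|p\|_2^4$, and draws $O(1/(\eps^6\|p\|_3))$ samples in expectation.
They also proved a lower bound of $\Omega(1/\|p\|_3)$.
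Diakonikolas, Kane and Stewart~\cite{DKS17} then determined the optimal dependence on $\eps$.
Theirs is the only earlier proof of the sharp bounds that we know of.
Our comparisons and statement numbers refer to its September 2017 arXiv version.

\subsection{Our Results and Techniques} \label{ssec:techniques}

We give a simpler proof of the main theorem of~\cite{DKS17}.

\begin{theorem}[Main Result] \label{thm:main}
The following hold, with absolute constants in all asymptotic notation.
\begin{itemize}
\item[(i)] There is a generalized uniformity tester that, for every $0<\eps<1$ and every distribution $p$, draws
$O\left(1/(\eps^{4/3}\|p\|_3)+1/(\eps^2\|p\|_2)\right)$ samples in expectation.
\item[(ii)] For every $0<\eps\le 1/10$ and $n>1$, every generalized uniformity tester needs
$\Omega(n^{2/3}/\eps^{4/3}+n^{1/2}/\eps^2)$ samples in expectation on some input $p$,
even under the promise that $\|p\|_3=\Theta(n^{-2/3})$ and $\|p\|_2=\Theta(n^{-1/2})$.
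\end{itemize}
\end{theorem}

The range in (ii) is misprinted in~\cite{DKS17} as $\eps<1/0$; the proof there takes $\eps<1/10$.
We now outline the two arguments and say which of their ingredients are inherited.

\paragraph{The Tester.}
The algorithm of~\cite{DKS17} estimates $n\approx 1/\|p\|_2^2$ and then follows one of three branches.
For $\eps\ge n^{-1/4}$, it checks the fourth and fifth power sums of $p$ and compares accurate estimates of the second and third.
In the other two branches, it collects the set $S$ of elements seen in $\Theta(n)$ or $\Theta(n\log n)$ samples,
and runs a classical uniformity tester on the conditional distribution $(p|S)$.
The proof that $(p|S)$ is far from uniform~\cite[Lemma~2.6]{DKS17} assumes that $p(S)\ge1/2$ and that all $p_i=O(\log n/n)$.
It applies an exponential tail bound at every point of a grid.

We take the idea of testing $(p|S)$ from~\cite{DKS17} and show that it alone solves the whole problem.
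The main step is Lemma~\ref{lem:restriction}: the distance from uniformity survives in $(p|S)$
as soon as $S$ comes from $m\gg1/\eps$ samples, with no assumption on $p(S)$ or on the largest probability.
Its proof applies Chebyshev's inequality to two fixed sums.

This lemma lets us use sets $S$ much smaller than the support, and that explains both terms of the bound.
If $p$ is uniform on $n$ elements, then $|S|\approx\min\{m,n\}$, and about $m|S|/n$ of $m$ further samples fall in $S$.
The classical tester needs about $\sqrt{|S|}/\eps^2$ of them.
For $|S|\approx m$ this asks for $m\gtrsim n^{2/3}/\eps^{4/3}$, and for $|S|\approx n$ it asks for $m\gtrsim n^{1/2}/\eps^2$.
To choose $m$, we wait for the first three-way collision; stopping on collisions is also how~\cite{BC17,DKS17} find the scale of $p$.
The tester thus has no case distinction on $\eps$ and needs no accurate estimate of any power sum.

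\paragraph{The Lower Bound.}
Up to rescaling and padding with zeros, our hard instances are those of Paninski~\cite{Pan08} and of~\cite{DKS17},
and the passage to Poisson counts is standard.
The simplification is in the calculation.
In~\cite{DKS17}, one term is quoted from~\cite{Pan08}.
The other comes from a mutual information bound in the style of~\cite{DK16},
with separate Taylor estimates for elements seen zero, one, two, and more times.
We instead make the ``YES'' weights $0$ or $1$ with equal probability.
Each count then has at least half the density of a single Poisson law, and the resulting bound on the $\chi^2$-divergence can be summed exactly.
The identity used for this is known. It is the Poisson form of Ingster's second moment calculation~\cite{IS03},
and is often stated with Charlier polynomials~\cite{HJK10,WY20}.

\subsection{Notation} \label{ssec:notation}

We write $p_i$ for the probability of $i$, $p(S)=\sum_{i\in S}p_i$, and $(p|S)$ for $p$ conditioned on $S$.
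Unless a range is given, sums over $i$ run over the support of the distribution at hand.
We use $\|p\|_r=(\sum_i|p_i|^r)^{1/r}$, $\dtv(p,q)=\frac12\|p-q\|_1$ and $\dtv(p,\CU)=\inf_{q\in\CU}\dtv(p,q)$.
The Poisson law with mean $\lambda$ is $\Poi(\lambda)$, and $\chi^2(Q\|P)=\sum_t(Q(t)-P(t))^2/P(t)$.

\section{Generalized Uniformity Tester} \label{sec:upper}

This section proves Theorem~\ref{thm:main}(i).
Section~\ref{ssec:prelim} collects three elementary tools and Section~\ref{ssec:pseudocode} states the algorithm.
We count its samples in Section~\ref{ssec:sample-comp} and prove it correct in Section~\ref{ssec:correctness}.

\subsection{Collisions and Sampled Sets} \label{ssec:prelim}

The first tool is the classical tester, which~\cite{DKS17} use as a black box.
We include a proof, condensed from~\cite{DGPP16}, only so that no step rests on a citation.

\begin{fact}[\cite{GR00,DGPP16}] \label{fact:classical}
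There are a constant $K$ and an algorithm that, given a finite set $S$, a number $0<\delta<1$,
and $k\ge K\sqrt{|S|}/\delta^2$ independent samples from a distribution $q$ on $S$,
distinguishes $q=\U_S$ from $\dtv(q,\U_S)\ge\delta$ with error probability at most $1/10$.
\end{fact}

\begin{proof}
Let $s=|S|$ and $\alpha=s\|q\|_2^2-1=s\|q-\U_S\|_2^2$.
Then $\alpha=0$ in the first case and, by Cauchy--Schwarz, $\alpha\ge4\delta^2$ in the second.
Let $Z+1$ be $s$ times the fraction of pairs of samples that collide, so that $\E[Z]=\alpha$. Accept if $Z<2\delta^2$.

The collision indicator of a pair has variance at most $\|q\|_2^2$.
It is independent of those of disjoint pairs, and its covariance with each of the $2(k-2)$ others is
$\Var_{i\sim q}[q_i]\le\sum_iq_i(q_i-1/s)^2\le\|q\|_2\,\alpha/s$.
Hence $\Var[Z]\le4r^2+8r\alpha$, where $r=s\|q\|_2/k$.
With $M=\max\{\alpha,\delta^2\}$ we have $r\le\delta^2\sqrt{1+\alpha}/K\le2M/K$, so $\Var[Z]\le32M^2/K$.
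An error requires $|Z-\alpha|\ge M/2$, so by Chebyshev's inequality $K=1280$ suffices.
\end{proof}

The second tool sets the scale.
Its proof uses the usual Poisson embedding of the birthday problem (see~\cite{CP00}).

\begin{lemma} \label{lem:triple}
Let $T$ be the number of samples drawn from $p$ until some element has appeared three times.
Then $\Pr[T\le t]\le(t\|p\|_3)^3/6$ for all $t>0$, and $\E[T]\le6/\|p\|_3$.
\end{lemma}

\begin{proof}
The first bound is a union bound over triples of samples.
For the second, let the samples arrive at the times of an independent Poisson process of rate $1$.
The arrival time $\tau$ of the $T$-th sample satisfies $\E[\tau]=\E[T]$.
Comparing coefficients gives $e^z\ge(1+z+z^2/2)(1+z^3/60)$ for $z\ge0$, so
\[
\Pr[\tau>t]=\prod_i\Pr[\Poi(tp_i)\le2]\le\prod_i\frac1{1+(tp_i)^3/60}
\le\min\left\{1,\Big(\frac{4}{t\|p\|_3}\Big)^3\right\}.
\]
The integral of the right side over $t>0$ is $6/\|p\|_3$.
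\end{proof}

The third tool says that a sampled set represents $p$ well if each of its elements gets weight $p_i+1/m$.
The term $1/m$ pays for unseen elements, as in the Good--Turing estimate~\cite{Goo53}.
The variable $Y$ below is the Horvitz--Thompson estimator~\cite{HT52}.

\begin{lemma} \label{lem:weights}
Fix $h:\Dom\to[0,1]$ with $\mu=\sum_ip_ih_i>0$, and let $S$ be the set of elements seen in $m$ samples from $p$.
With probability at least $1-4/(m\mu)$,
\[
\sum_{i\in S}\Big(p_i+\frac1m\Big)h_i\ge\frac\mu2\;.
\]
\end{lemma}

\begin{proof}
Let $\pi_i=\Pr[i\in S]$. From $1-\pi_i=(1-p_i)^m\le1/(1+mp_i)$ we get $p_i/\pi_i\le p_i+1/m$.
So the sum is at least $Y=\sum_{i\in S}p_ih_i/\pi_i$, which has mean $\mu$.
For $i\ne j$, the indicators of $i\in S$ and $j\in S$ have covariance $(1-p_i-p_j)^m-(1-p_i)^m(1-p_j)^m\le0$. Therefore
\[
\Var[Y]\le\sum_ip_ih_i^2\Big(\frac{p_i}{\pi_i}-p_i\Big)\le\frac\mu m\;,
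\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Pseudo-code for the \textsc{Restrict-and-Test} Algorithm} \label{ssec:pseudocode}

Let $K$ be the constant of Fact~\ref{fact:classical}, and put $C=8\cdot24^2K$.

\begin{algorithm}[ht]
\caption{\textsc{Restrict-and-Test}$(p,\eps)$}
\label{alg:main}
\begin{algorithmic}[1]
\INPUT Samples from $p$, and $0<\eps<1$.
\OUTPUT ``YES'' or ``NO''.
\State Sample until some element has appeared three times. Let $T$ be the number of samples used.
\State Set $m\leftarrow\lceil C(T/\eps^{4/3}+T^{3/4}/\eps^2)\rceil$ and $\delta\leftarrow\eps/24$.
\State Draw $m$ new samples. Let $S$ be the set of elements seen among them.
\State Draw $m$ more samples and keep those that lie in $S$. Let $k$ be the number kept.
\If{$k<K\sqrt{|S|}/\delta^2$} \textbf{return} ``NO''. \label{step:few}
\EndIf
\State \textbf{return} the answer of the tester of Fact~\ref{fact:classical} on $S$, $\delta$ and the kept samples. \label{step:test}
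\end{algorithmic}
\end{algorithm}

Given $T$, $S$ and $k$, the kept samples are independent draws from $(p|S)$, so Fact~\ref{fact:classical} applies in Step~\ref{step:test}.
The algorithm only counts repetitions, so it is computationally efficient.

\subsection{Bounding the Sample Complexity} \label{ssec:sample-comp}

The algorithm draws $T+2m$ samples.
By Lemma~\ref{lem:triple} and Jensen's inequality $\E[T^{3/4}]\le\E[T]^{3/4}$, the expectation of this number is
\[
O\left(\frac1{\eps^{4/3}\|p\|_3}+\frac1{\eps^2\|p\|_3^{3/4}}\right).
\]
Cauchy--Schwarz gives $\|p\|_2^4\le\|p\|_1\|p\|_3^3$, that is, $\|p\|_2\le\|p\|_3^{3/4}$.
So this bound is at least as strong as the one in Theorem~\ref{thm:main}(i).

\subsection{Correctness Proof} \label{ssec:correctness}

For $x>0$, define
\[
\phi_i(x)=\frac{p_i-x}{p_i+x}\in[-1,1]\;,
\]
a decreasing function of $x$ that measures the relative deviation of $p_i$ from $x$.
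We first express distance from $\CU$ through these deviations, in a variant of~\cite[Claim~2.3]{DKS17}.

\begin{claim} \label{claim:far}
If $\dtv(p,\CU)\ge\eps$, then $\sum_ip_i|\phi_i(x)|\ge\eps/3$ for every $x>0$.
\end{claim}

\begin{proof}
Let $H=\{i:p_i\ge x/2\}$ and $\Delta=\|p-x\mathbf 1_H\|_1=\sum_{i\in H}|p_i-x|+\sum_{i\notin H}p_i$.
We have $p_i+x\le3p_i$ for $i\in H$, and $p_i+x\le3|p_i-x|$ for $i\notin H$. Hence $\Delta\le3\sum_ip_i|\phi_i(x)|$.
It remains to see that $\Delta\ge\eps$. If $H$ is empty, then $\Delta=1$.
Otherwise $\|\U_H-x\mathbf 1_H\|_1=\big|1-x|H|\big|\le\Delta$, and so $2\eps\le\|p-\U_H\|_1\le2\Delta$.
\end{proof}

The next lemma is the main step.

\begin{lemma} \label{lem:restriction}
Suppose that $\dtv(p,\CU)\ge\eps$, and let $S$ be the set of elements seen in $m$ samples from $p$.
With probability at least $1-48/(\eps m)$, we have $\dtv((p|S),\U_S)\ge\eps/24$.
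\end{lemma}

\begin{proof}
Let $y=p(S)/|S|$. Since $p(S)\le1$ and $|S|\le m$, we have $p_i+1/m\le p_i/p(S)+1/|S|=(p_i+y)/p(S)$. Therefore
\begin{equation} \label{eqn:distance}
2\,\dtv((p|S),\U_S)=\sum_{i\in S}\frac{|p_i-y|}{p(S)}\ge\sum_{i\in S}\Big(p_i+\frac1m\Big)|\phi_i(y)|\;.
\end{equation}
We cannot apply Lemma~\ref{lem:weights} to $|\phi_i(y)|$, because $y$ depends on $S$.
Instead we find two fixed functions, one of which always lies below it.

The map $x\mapsto\sum_ip_i\phi_i(x)$ is continuous, and tends to $1$ as $x\to0$ and to $-1$ as $x\to\infty$.
Let $x_0$ be a zero of this map, and set
\[
h_i^+=\max\{\phi_i(x_0),0\}\;,\qquad h_i^-=\max\{-\phi_i(x_0),0\}\;.
\]
By the choice of $x_0$, the functions $h^+$ and $h^-$ have the same mean under $p$.
By Claim~\ref{claim:far}, this mean is at least $\eps/6$.
So Lemma~\ref{lem:weights} shows that, except with probability $48/(\eps m)$, both of the sums
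$\sum_{i\in S}(p_i+1/m)h_i^\pm$ are at least $\eps/12$.

If $y\le x_0$, then $|\phi_i(y)|\ge h_i^+$ for all $i$, because $\phi_i$ is decreasing.
If $y\ge x_0$, then likewise $|\phi_i(y)|\ge h_i^-$ for all $i$.
Either way, the right side of~\eqref{eqn:distance} is at least $\eps/12$.
\end{proof}

\paragraph{Soundness.}
Let $\dtv(p,\CU)\ge\eps$, and condition on $T$. We always have $m\ge C/\eps$.
The answer can be ``YES'' only if the conclusion of Lemma~\ref{lem:restriction} fails or the tester in Step~\ref{step:test} errs.
This has probability at most $48/C+1/10<1/3$.

\paragraph{Completeness.}
Let $p$ be uniform on $n$ elements.
Then $(p|S)=\U_S$, so we only need to show that Step~\ref{step:few} rarely rejects.
By Lemma~\ref{lem:triple}, $T\ge n^{2/3}/2$ except with probability $1/48$. In that case
\[
m\ge\frac C2\Big(\frac{n^{2/3}}{\eps^{4/3}}+\frac{n^{1/2}}{\eps^2}\Big)\;.
\]
By Lemma~\ref{lem:weights} with $h\equiv1$, we have $|S|(1/n+1/m)\ge1/2$ except with probability $4/C$.
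Fix $T$ and $S$ satisfying these bounds. Then $k$ is binomial with mean $\bar k=m|S|/n$, and
\[
\frac{|S|}{\bar k^2}=\frac{n^2}{m^2|S|}\le2\Big(\frac n{m^2}+\frac{n^2}{m^3}\Big)
\le2\Big(\frac{4}{C^2}+\frac{8}{C^3}\Big)\eps^4\le\frac{16\eps^4}{C^2}\;.
\]
Thus $\bar k\ge(C/4)\sqrt{|S|}/\eps^2=2K\sqrt{|S|}/\delta^2$.
By Chebyshev's inequality, $k\ge\bar k/2$ except with probability $4/\bar k\le16/C$, and then Step~\ref{step:few} does not reject.
The total error probability is at most $1/48+20/C+1/10<1/3$.
This proves Theorem~\ref{thm:main}(i). \qed

\section{Sample Complexity Lower Bound} \label{sec:lb}

We now prove Theorem~\ref{thm:main}(ii). Fix $0<\eps\le1/10$.
We may assume that $n$ is an integer larger than a suitable absolute constant,
since arranging this changes only the constants in the promise.

We will define a number $\lambda>0$ and two ensembles, ``YES'' and ``NO'', of random weight vectors $w\in[0,\infty)^n$.
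Write $W=\sum_iw_i$ and $p=w/W$. They will have the following properties.
\begin{enumerate}
\item \label{prop:typical} In each ensemble, $w$ is {\em typical} with probability $1-O(1/n)$.
For typical $w$, we have $W\ge n/3$ and every nonzero $p_i$ lies in $[1/n,4/n]$.
Moreover, $p\in\CU$ in the ``YES'' ensemble and $\dtv(p,\CU)\ge\eps$ in the ``NO'' ensemble.
\item \label{prop:size} $\lambda n=\Theta(n^{2/3}/\eps^{4/3}+n^{1/2}/\eps^2)$.
\item \label{prop:close} Draw $w$, and then independent counts $X_i\sim\Poi(\lambda w_i)$.
The laws of $X=(X_1,\dots,X_n)$ under the two ensembles are at total variation distance at most $1/10$.
\end{enumerate}

These properties imply the theorem.
A typical $w$ gives $\|p\|_r^r=\sum_ip_i\cdot p_i^{r-1}=\Theta(n^{1-r})$ for $r=2,3$, so $p$ satisfies the promise.
Suppose that some tester draws at most $\lambda n/100$ samples in expectation on every such $p$.
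Given $X$, list each $i$ exactly $X_i$ times, shuffle the list, and feed it to the tester, answering ``NO'' if the list runs out.
Given $w$, this list is an initial segment, of independent length $\Poi(\lambda W)$, of a sequence of independent samples from $p$.
For typical $w$, Chebyshev's inequality shows that the length is at least $\lambda n/4$ except with probability $O(1/(\lambda n))=O(n^{-1/2})$.
By Markov's inequality, the tester asks for more than $\lambda n/4$ samples with probability at most $1/25$.
So in each ensemble our answer is correct with probability at least $2/3-1/25-O(n^{-1/2})\ge3/5$.
The two laws of $X$ are then at distance at least $1/5$, which contradicts Property~\ref{prop:close}.

\paragraph{The ensembles.}
Let $\eta=10\eps/3\le1/3$. In both ensembles the coordinates of $w$ are independent and identically distributed.
In the ``YES'' ensemble, $w_i$ is $0$ or $1$ with probability $1/2$ each.
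In the ``NO'' ensemble, $w_i$ is $1+\eta$ with probability $\beta_+$, is $1-\eta$ with probability $\beta_-$, and is $0$ otherwise.
We will use one of two choices:
\[
\text{(A)}\quad\beta_\pm=\frac14\;,\qquad\qquad\text{(B)}\quad\beta_\pm=\frac1{4(1\pm\eta)}\;.
\]
In every case $\E[w_i]=1/2$, and both choices have $\beta_\pm\ge3/16$.
In ``YES'' and in (B), we also have $\E[w_i^2]=1/2$.

Call $w$ typical if $n/3\le W\le5n/9$ and, in the ``NO'' ensemble, each of the values $1\pm\eta$ occurs at least $n/6$ times.
By Chebyshev's inequality this fails with probability $O(1/n)$.
The only part of Property~\ref{prop:typical} that is not immediate is the distance in the ``NO'' ensemble.
Form at least $n/6$ disjoint pairs of elements, each with one weight $1+\eta$ and one weight $1-\eta$.
For any set $S$, each pair contributes at least $2\eta/W$ to $\|p-\U_S\|_1$.
If both its elements lie in $S$, this is the triangle inequality.
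Otherwise, an element outside $S$ contributes at least $(1-\eta)/W\ge2\eta/W$.
Hence $\dtv(p,\CU)\ge n\eta/(6W)\ge3\eta/10=\eps$.

\paragraph{Comparing the counts.}
Let $P$ and $Q$ be the laws of $X_1$ in the ``YES'' and ``NO'' ensembles.
Let $\sigma(a)=\Pr_{\mathrm{NO}}[w_1=a]-\Pr_{\mathrm{YES}}[w_1=a]$, and define the moment differences $M_j=\sum_a\sigma(a)(a-1)^j$.

\begin{lemma} \label{lem:chi}
For every $\lambda>0$, we have $\chi^2(Q\|P)\le2\sum_{j\ge0}\lambda^jM_j^2/j!$.
\end{lemma}

\begin{proof}
Let $f_a$ be the mass function of $\Poi(\lambda a)$. Summing the exponential series gives
\[
\sum_{t\ge0}\frac{f_a(t)f_b(t)}{f_1(t)}=e^{-\lambda(a+b-1)}e^{\lambda ab}=e^{\lambda(a-1)(b-1)}\;.
\]
Since $Q-P=\sum_a\sigma(a)f_a$ and $P\ge f_1/2$, we obtain
\[
\chi^2(Q\|P)\le2\sum_{a,b}\sigma(a)\sigma(b)\,e^{\lambda(a-1)(b-1)}=2\sum_{j\ge0}\frac{\lambda^jM_j^2}{j!}\;. \qedhere
\]
\end{proof}

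We have $M_0=0$, and $M_j=\beta_+\eta^j+\beta_-(-\eta)^j+(\frac12-\beta_+-\beta_-)(-1)^j$ for $j\ge1$.
With choice (A), $M_1=0$ and $|M_j|\le\eta^j$.
With choice (B), the first two moments agree, so $M_1=M_2=0$.
In that case $\beta_++\beta_-=1/(2(1-\eta^2))$, so for $j\ge3$ we get $|M_j|\le(\eta^j+\eta^2)/(2(1-\eta^2))\le\eta^2$.
Lemma~\ref{lem:chi} and $\sum_{j\ge2}1/j!<1$ now give
\[
\text{(A)}\quad\chi^2(Q\|P)\le2\lambda^2\eta^4\ \text{ if }\lambda\eta^2\le1\;,\qquad\quad
\text{(B)}\quad\chi^2(Q\|P)\le2\lambda^3\eta^4\ \text{ if }\lambda\le1\;.
\]

Let $\theta=1/(100n\eta^4)$ and $\lambda=\max\{\theta^{1/2},\theta^{1/3}\}$, so that Property~\ref{prop:size} holds.
If $\theta\ge1$, then $\lambda^2=\theta$ and $\lambda\eta^2=1/(10\sqrt n)\le1$, and we use (A).
If $\theta<1$, then $\lambda^3=\theta<1$, and we use (B).
In both cases $\chi^2(Q\|P)\le2\theta\eta^4=1/(50n)$.
Finally, the coordinates of $X$ are independent in each ensemble, and $1+\chi^2$ is multiplicative over products.
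By Cauchy--Schwarz,
\[
\dtv(P^{\otimes n},Q^{\otimes n})\le\frac12\sqrt{\big(1+\chi^2(Q\|P)\big)^n-1}\le\frac12\sqrt{e^{1/50}-1}<\frac1{10}\;.
\]
This is Property~\ref{prop:close}, and Theorem~\ref{thm:main}(ii) follows. \qed

\section{Conclusions}

An optimal generalized uniformity tester can be obtained by sampling a set and running any optimal classical tester on it.
The two terms of the sample complexity correspond to whether that set is a small or a large part of the support,
and the algorithm does not need to know which.
It would be interesting to find analogues of Lemma~\ref{lem:restriction} for other properties of distributions on unknown domains,
such as closeness and independence.

\end{document}
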